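\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mP}{\mathcal{P}}

\newcommand{\annulus}{%
 \draw[thin] (-1,-0.7)--(1,-0.7) (-1,0.7)--(1,0.7);
 \draw[thin,dashed] (-1,-0.7)--(-1,0.7) (1,-0.7)--(1,0.7);}
\newcommand{\ringed}{%
 \draw (1,0) arc (0:180:0.7 and 0.22);
 \draw[white,line width=4pt] (0,0.05)--(0,0.4) (0.6,0.05)--(0.6,0.4);
 \draw (0,-0.8)--(0,0.8) (0.6,-0.8)--(0.6,0.8);
 \draw[white,line width=4pt] (0.3,0) ++(225:0.7 and 0.22) arc (225:315:0.7 and 0.22);
 \draw (-0.4,0) arc (180:360:0.7 and 0.22);
 \node[left] at (-0.4,0) {$\omega$};}
\newcommand{\Tbox}{\draw (1.35,-0.35) rectangle (2.05,0.35); \node at (1.7,0) {$T$};}

\begin{document}

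\title[A basis-free proof of irreducibility]{A basis-free proof of irreducibility for quantum representations of mapping class groups with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koberda and Santharoubane that the $\mathrm{SU}(2)$ quantum representation of the mapping class group of a surface with colored banded points is irreducible, at every level, as soon as one point has color one. The proof works directly from the skein-theoretic definition and uses neither a basis nor the Hermitian form.
\end{abstract}

\maketitle

\section{Introduction}

Whether a quantum representation of a mapping class group is irreducible depends, in general, on the arithmetic of its level. Koberda and Santharoubane~\cite{KS18} found a setting in which the level plays no role: it suffices that one boundary component be colored by $1$. This note gives a more elementary proof of their theorem. We draw an arbitrary rank one operator as a tangle in the thickened surface, and we turn that tangle into a linear combination of point pushes by local moves. Boundary components are modeled throughout by banded points, that is, by small oriented intervals in a closed surface.

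\subsection{Statement of the main result}

Fix an even integer $p=2r\geq 6$ and a closed connected oriented surface $S$ of genus $g\geq 0$. Let $x_1,\ldots,x_n$ be banded points on $S$ with colors $\underline{k}=(k_1,\ldots,k_n)$, where $n\geq 1$ and $1\leq k_j\leq r-2$. (For a larger color the TQFT space is zero, and there is nothing to prove.) The Witten--Reshetikhin--Turaev $\mathrm{SU}(2)$--TQFT provides a finite dimensional complex vector space $V=V_p(S,\underline{k})$ and a projective representation
\[\rho_p\colon \Mod(S,n)\to \mathrm{PGL}(V)\]
of the group of mapping classes that fix the banded points.

\begin{thm}[Koberda--Santharoubane]\label{thm:main}
Suppose that one of the colors, say $k_1$, equals $1$. Then $\rho_p$ is irreducible. More precisely, the operators representing the point-pushing subgroup of $x_1$ span $\End(V)$, so this subgroup already acts irreducibly.
\end{thm}

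\subsection{Notes}

When $r$ is an odd prime, irreducibility was proved by Roberts~\cite{Rob01} for closed surfaces and by Kuperberg and Ming~\cite{KM} for arbitrary boundary colors. Reducible examples at composite levels appear in~\cite{bhmv,AF}.

The proof in~\cite{KS18} has two parts. The first shows that point pushes generate the curve operators. It is one application of the Kauffman relation, and we keep it as Proposition~\ref{prop:push}. The second and main part shows that curve operators exhaust $\End(V)$. It passes to the TQFT space of the double of the holed surface and isolates a joint eigenspace there. That eigenspace is identified with $\End(V)$ using bases of colored trivalent graphs and their Hermitian norms, and a further computation matches the identification with the action of curves. For closed surfaces, March\'e~\cite{Marche} gives a proof along similar lines, while Bonahon and Wong~\cite{BW} argue by induction on colored graphs using $6j$--symbols.

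We replace the second part by Propositions~\ref{prop:straight} and~\ref{prop:rankone}, which need no auxiliary surface, trivalent graphs, bases or Hermitian form. The idea is to allow tangles that break the colored strands, since rank one operators are then easy to draw, and afterwards to restore the strands by reading a familiar identity backwards. That identity belongs to the standard Lemma~\ref{lem:cut}, which goes back to Lickorish~\cite{Lick93} and Roberts~\cite{Rob94}. The device of pushing skeins into a collar, used in Proposition~\ref{prop:rankone}, comes from Roberts's treatment of closed surfaces~\cite{Rob94,Rob01}. What is new here, as far as we know, is the straightening step of Proposition~\ref{prop:straight} and the resulting route to the theorem.

\section{Background}

Let $A$ be the primitive $4r$--th root of unity that defines the theory, and put
\[I=[0,1],\qquad [m]=\frac{A^{2m}-A^{-2m}}{A^2-A^{-2}},\qquad \Delta_i=(-1)^i[i+1].\]
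Note that $\Delta_i\neq 0$ for $0\leq i\leq r-2$.

\subsection{Skeins and colors}

A \emph{skein} in an oriented $3$--manifold is a linear combination of banded tangles, modulo isotopy and the Kauffman relations. It is \emph{closed} if it has no endpoints. A closed skein $X$ in $S^3$ is a multiple $\langle X\rangle$ of the empty link. A band \emph{colored} $i$ stands for $i$ parallel strands carrying the Jones--Wenzl idempotent $f_i$, where $0\leq i\leq r-1$. We use three textbook facts~\cite[Chapters 13 and 14]{Lick}.
\begin{enumerate}
\item[(J1)] The difference $1_i-f_i$ is a combination of crossingless diagrams with fewer than $i$ through strands. Joining two adjacent ends on one side of $f_i$ gives zero.
\item[(J2)] A zero-framed unknot colored $i$ has bracket $\Delta_i$. A closed skein in $S^3$ that contains $f_{r-1}$ has bracket zero.
\item[(J3)] For $i,j\leq r-2$, encircling a band colored $i$ by a zero-framed circle colored $j$ multiplies it by $(-1)^j[(i+1)(j+1)]/[i+1]$.
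\end{enumerate}

\subsection{TQFT vector spaces}

Let $S^3=H\cup_S H'$ be the standard splitting into two handlebodies. Let $K(H)$ and $K(H')$ be the spaces of skeins in $H$ and $H'$ that end, at each $x_j$, in a band colored $k_j$. For $w\in K(H)$ and $w'\in K(H')$, put $\langle w,w'\rangle=\langle w\cup w'\rangle$. Then
\[V=K(H)\big/\{w : \langle w,w'\rangle=0 \text{ for all } w'\in K(H')\}.\]
We take this usual model as the definition of $V$; see~\cite{Rob94} and \cite[Section 2.5]{MP}, and see \cite[Proposition 1.9 and Section 4]{bhmv} for its agreement with the cobordism definition. The functionals $\langle\,\cdot\,,w'\rangle$ separate the points of the finite dimensional space $V$, so they exhaust $V^*$.

\subsection{Tangle operators and curve operators}

Insert a collar, writing $S^3=H\cup(S\times I)\cup H'$ with $H$ at the bottom. Let $T$ be a skein in $S\times I$ that ends in bands colored $k_j$ at $x_j\times\{0\}$ and $x_j\times\{1\}$. Stacking $T$ on $H$ defines the \emph{tangle operator} $Z(T)\in\End(V)$, which is characterized by
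\begin{equation}\label{eq:Z}
\langle Z(T)w,w'\rangle=\langle w\cup T\cup w'\rangle .
\end{equation}
We call $Z(T)$ a \emph{curve operator} if $T$ consists of the vertical bands $x_j\times I$ together with a closed skein in their complement.

\subsection{Point pushing and quantum representations}

Dragging $x_1$ around loops $\delta$ in $S\setminus(x_2\cup\cdots\cup x_n)$ gives the point-pushing subgroup of $\Mod(S,n)$. Let $T_\delta$ be the tangle formed by the graph $t\mapsto(\delta(t),t)$, colored $k_1$, and the vertical bands over $x_2,\ldots,x_n$. Its framing affects $Z(T_\delta)$ only by a nonzero scalar. The operators $Z(T_\delta)$ represent the image of the point-pushing subgroup under $\rho_p$; see~\cite{KS16}. Their linear span $\mP$ is a subalgebra of $\End(V)$ containing the identity.

\subsection{Cutting along a disc}

Put $\nu=-(A^2-A^{-2})^2/2r$. A closed curve \emph{colored $\omega$} means the sum, over $0\leq j\leq r-2$, of $\nu\Delta_j$ times that curve colored $j$. By (J3) and a geometric sum in $A^2$, an $\omega$--circle around a band colored $i$ multiplies it by
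\begin{equation}\label{eq:kill}
\frac{\nu}{[i+1]}\sum_{m=1}^{r-1}[m]\,[m(i+1)]=
\begin{cases}1 & \text{if } i=0,\\ 0&\text{if } 1\leq i\leq r-2.\end{cases}
\end{equation}
In particular, the zero-framed Hopf link with both components colored $\omega$ has bracket $\nu\neq0$. We recall the following lemma with its proof, which is modeled on the treatment of spheres in~\cite{Marche}.

\begin{lem}\label{lem:cut}
Suppose that a closed skein in $S^3$ contains a zero-framed $\omega$--circle bounding a disc $E$. Without changing the bracket, one can replace the circle and the strands crossing $E$ by a skein that lies near $E$, misses $E$, and depends only on the number of those strands. For two bands colored $k\leq r-2$, the replacement is
\begin{equation}\label{eq:reconnect}
\begin{tikzpicture}[baseline=-0.5ex,thick]
\ringed
\node[left] at (0,0.65) {$k$}; \node[right] at (0.6,0.65) {$k$};
\end{tikzpicture}
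\quad=\quad\frac{1}{\Delta_k}\quad
\begin{tikzpicture}[baseline=-0.5ex,thick]
\draw (0,0.8)--(0,0.5) arc (180:360:0.3)--(0.6,0.8);
\draw (0,-0.8)--(0,-0.5) arc (180:0:0.3)--(0.6,-0.8);
\node[right] at (0.6,0.65) {$k$}; \node[right] at (0.6,-0.65) {$k$};
\end{tikzpicture}
\end{equation}
\end{lem}

\begin{proof}
We induct on the number $m$ of strands crossing $E$. If $m=0$, erase the circle by~\eqref{eq:kill}. Otherwise, on $i=\min(m,r-1)$ of the strands write $1_i=f_i+(1_i-f_i)$. The first term has bracket zero, by~\eqref{eq:kill} or (J2). The other terms cross $E$ fewer times, by (J1).

For two bands colored $k$, (J1) kills every crossingless diagram that misses $E$ except the one on the right of~\eqref{eq:reconnect}. To find its coefficient $c$, cap off both sides of the identity at the top and bottom. The circle slides off, leaving $\Delta_k=c\Delta_k^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

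We show that $\mP$ contains the curve operators, that these include the tangle operators, and that the latter include the rank one operators. The first step is taken from~\cite{KS18}.

\begin{prop}\label{prop:push}
If $k_1=1$, then every curve operator lies in $\mP$.
\end{prop}

\begin{proof}
Resolving crossings expresses a curve operator as a polynomial in the operators of simple closed curves $\gamma\subset S\setminus(x_1\cup\cdots\cup x_n)$, so it suffices to treat such a curve. Widen $\gamma$ to an annulus that contains $x_1$ and no other banded point. Project the thickened annulus onto the vertical annulus $\gamma\times I$. The curve then crosses the strand $x_1\times I$ exactly once, and the Kauffman relation reads
\[
\begin{tikzpicture}[baseline=-0.5ex,thick]\annulus
\draw (-1,0)--(-0.15,0) (0.15,0)--(1,0) (0,-0.7)--(0,0.7);
\end{tikzpicture}
\;=\;A\;
\begin{tikzpicture}[baseline=-0.5ex,thick]\annulus
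\draw[rounded corners=8pt] (0,-0.7)--(0,0)--(-1,0);
\draw[rounded corners=8pt] (1,0)--(0,0)--(0,0.7);
\end{tikzpicture}
\;+\;A^{-1}\;
\begin{tikzpicture}[baseline=-0.5ex,thick]\annulus
\draw[rounded corners=8pt] (0,-0.7)--(0,0)--(1,0);
\draw[rounded corners=8pt] (-1,0)--(0,0)--(0,0.7);
\end{tikzpicture}
\]
with the dashed sides identified. Up to framing, the tangles on the right are $T_\delta$ and $T_{\delta^{-1}}$, where $\delta$ goes once around the annulus.
\end{proof}

The next two propositions hold for arbitrary colors.

\begin{prop}\label{prop:straight}
Every tangle operator is a curve operator.
\end{prop}

\begin{proof}
By general position, we may assume that the tangle $T$ meets each vertical segment $x_j\times I$ only near its two ends, where $T$ is a band colored $k_j$. Pull a finger of each of these two bands along the segment, flat in the plane of $x_j\times I$, until the fingers face each other. Then apply~\eqref{eq:reconnect} from right to left:
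\[
\begin{tikzpicture}[baseline=-0.5ex,thick,scale=0.9]\Tbox
\draw (0,-1.5)--(0,-1.3) to[out=90,in=-90] (1.7,-0.35);
\draw (0,1.5)--(0,1.3) to[out=-90,in=90] (1.7,0.35);
\draw[dotted] (0,-1.3)--(0,1.3);
\node[below] at (0,-1.5) {$x_j$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=-0.5ex,thick,scale=0.9]\Tbox
\draw (0,-1.5)--(0,-0.5) arc (180:0:0.3)--(0.6,-0.8) arc (180:360:0.55)--(1.7,-0.35);
\draw (0,1.5)--(0,0.5) arc (180:360:0.3)--(0.6,0.8) arc (180:0:0.55)--(1.7,0.35);
\node[below] at (0,-1.5) {$x_j$};
\end{tikzpicture}
\quad=\;\Delta_{k_j}
\begin{tikzpicture}[baseline=-0.5ex,thick,scale=0.9]\Tbox\ringed
\draw (0,-1.5)--(0,-0.8) (0,0.8)--(0,1.5);
\draw (0.6,-0.8) arc (180:360:0.55)--(1.7,-0.35);
\draw (0.6,0.8) arc (180:0:0.55)--(1.7,0.35);
\node[below] at (0,-1.5) {$x_j$};
\end{tikzpicture}
\]
The box stands for the rest of $T$, which need not lie in a ball. By~\eqref{eq:Z}, this move does not change $Z(T)$. Once it has been made for every $j$, the skein consists of the vertical bands $x_j\times I$ and a closed skein in their complement.
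\end{proof}

\begin{prop}\label{prop:rankone}
For all $u\in K(H)$ and $u'\in K(H')$, the endomorphism $w\mapsto\langle w,u'\rangle\,u$ of $V$ is a tangle operator.
\end{prop}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_g$ and $\beta_1,\ldots,\beta_g$ be the standard meridians of $H$ and $H'$, so that $\alpha_i$ meets $\beta_j$ once if $i=j$ and not at all otherwise. Let $\Omega\subset S\times I$ consist of the curves $\beta_i\times\{1/3\}$ and $\alpha_i\times\{2/3\}$, framed by $S$ and colored $\omega$. In $S^3$ this is a split union of $g$ zero-framed Hopf links, so $\langle\Omega\rangle=\nu^g$. We claim that for all closed skeins $X\subset H$ and $X'\subset H'$,
\begin{equation}\label{eq:screen}
\langle X\cup\Omega\cup X'\rangle=\nu^g\,\langle X\rangle\,\langle X'\rangle .
\end{equation}
Indeed, the curves $\alpha_i\times\{2/3\}$ bound discs that run down into $H$ and cut the handlebody below them into a ball. Applied to these discs, Lemma~\ref{lem:cut} replaces $X\cup\Omega$ by a skein that is independent of $X'$ and lies in a ball disjoint from $X'$. Hence $\langle X\cup\Omega\cup X'\rangle=\langle X\cup\Omega\rangle\langle X'\rangle$. In the same way, the discs that run up from the curves $\beta_i\times\{1/3\}$ into $H'$ give $\langle X\cup\Omega\rangle=\langle X\rangle\langle\Omega\rangle$. This proves the claim.

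By general position, $u$ misses a spine of $H$, so it can be pushed into a collar of $S$. It thus becomes a skein $U$ in $S\times I$ with ends only at the top. Likewise $u'$ becomes a skein $U'$ in $S\times I$ with ends only at the bottom. Let $T$ be the stack of $U'$, $\Omega$ and $U$, from bottom to top. For $w\in K(H)$ and $w'\in K(H')$, the closed skeins $X=w\cup U'$ and $X'=U\cup w'$ lie on opposite sides of $\Omega$. In $S^3$ they are copies of $w\cup u'$ and $u\cup w'$. So~\eqref{eq:screen} gives
\[\langle Z(T)w,w'\rangle=\nu^g\,\langle w,u'\rangle\,\langle u,w'\rangle .\]
As $w'$ is arbitrary, $Z(\nu^{-g}T)w=\langle w,u'\rangle\,u$ in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every rank one endomorphism of $V$ has the form $w\mapsto\langle w,u'\rangle\,u$. By Propositions~\ref{prop:rankone}, \ref{prop:straight} and~\ref{prop:push}, it lies in $\mP$. Therefore $\mP=\End(V)$, and the only subspaces invariant under the point-pushing subgroup are $0$ and $V$.
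\end{proof}

\end{document}
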